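# Tiered trees of every weight: a proof of the Theta trees conjectures and a bijection with necklaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dugan, Glennon, Gunnells and Steingrímsson introduced weighted tiered trees and described those of weight zero bijectively for two extreme tier types. D'Adderio, Iraci, Le Borgne, Romero and Vanden Wyngaerd later conjectured two Macdonald-theoretic formulas for the full $q$-enumerators of rooted tiered trees, with repeated labels allowed. We prove both conjectures as special cases of one formula for tiered forests. For the original trees we also give an explicit bijection valid for every tier type and every weight, and we deduce a Cayley-type formula for each type.

## 1. Introduction

Write $(q)_n=\prod_{i=1}^n(1-q^i)$ and $[n]_q=(q^n-1)/(q-1)$. Let $\chi(P)$ be $1$ if $P$ holds and $0$ otherwise.

### 1.1 Tiered trees

A *tiered tree* [DGGS] is a tree on a finite set $A$ of integer labels, together with a tier in $\{1,\dots,N\}$ for each vertex, such that along every edge the larger label lies in a strictly higher tier. Its *type* is $\beta=(\beta_1,\dots,\beta_N)$, where $\beta_b$ counts the vertices in tier $b$. We allow empty tiers.

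The *weight* is defined recursively. Let the smallest label $v$ lie in tier $j$, and let $T_1,\dots,T_s$ be the components of $T-v$. Suppose that $v$ is joined to the $(r_i+1)$-st smallest of those vertices of $T_i$ that lie in tiers above $j$. Then
$$\operatorname{wt}(T)=\sum_{i=1}^s\bigl(r_i+\operatorname{wt}(T_i)\bigr).\tag{1}$$
Let $P_\beta(q)=\sum q^{\operatorname{wt}(T)}$, summed over the trees of type $\beta$ on $\{1,\dots,|\beta|\}$.

The main bijections of [DGGS] match weight-zero trees having two tiers with permutations, and weight-zero trees of type $(1,\dots,1)$ with complete nonambiguous trees. That paper also counts the trees with $n$ vertices and $N$ tiers, all types together.

### 1.2 Repeated labels and forests

The following definitions extend those of [DILRV]. Fix a set $L$ of tiers, called *loose*. The setting of [DILRV] is $L=\varnothing$.

A *colour* is a pair $(a,b)$ consisting of a label $a\ge1$ and a tier $b$. Colours $(a,b)$ and $(a',b')$ are *compatible* if
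$$(a-a')(b-b')>0\qquad\text{or}\qquad b=b'\in L.$$
Put $(a,b)\prec(a',b')$ if $a<a'$, or if $a=a'$ and $b>b'$.

Let $S$ be a set of tiers. An *$S$-forest* is a finite rooted forest with coloured vertices, taken up to isomorphism, in which:

- adjacent vertices have compatible colours;
- the children of each vertex have distinct colours;
- the roots have distinct colours and lie in tiers from $S$.

An *inversion* is a pair $(u,v)$ such that $v$ is a proper descendant of $u$, the colour of $v$ precedes that of $u$, and $v$ is compatible with the parent of $u$. When $u$ is a root, the last condition is replaced by the condition that the tier of $v$ belongs to $S$. Let $\operatorname{inv}F$ count the inversions of $F$, and let $x^F=\prod_v x_{\operatorname{label}(v)}$.

For $L=\varnothing$ and a composition $\alpha$, the two families studied in [DILRV] are as follows.

- $\mathrm{RTT}(\alpha)$ consists of the $\{1\}$-forests of type $(1,\alpha_1,\alpha_2,\dots)$. These are trees whose root is alone in the lowest tier.
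- $\mathrm{RTT}_0(\alpha)$ consists of the $S$-forests of type $\alpha$ with $S$ the set of all tiers. They are viewed as trees by adding an unweighted root of colour $(0,0)$.

### 1.3 The conjectures and the best previous results

We use plethystic notation and the modified Macdonald polynomials $\widetilde H_\mu$, as in [H]. Let $a,l,a',l'$ denote the arm, leg, coarm and coleg of a cell of $\mu$. Put $M=(1-q)(1-t)$ and
$$B_\mu=\sum_{c\in\mu}q^{a'}t^{l'},\qquad \Pi_\mu=\prod_{c\in\mu/(1)}(1-q^{a'}t^{l'}),\qquad w_\mu=\prod_{c\in\mu}(q^a-t^{l+1})(t^l-q^{a+1}),$$
with $B_\varnothing=0$ and $\Pi_\varnothing=1$. Define linear operators by $\Delta\widetilde H_\mu=B_\mu\widetilde H_\mu$ and $\Pi\widetilde H_\mu=\Pi_\mu\widetilde H_\mu$. For $g$ of positive degree, following [DIV] and [IR], set
$$\Theta_f\,g=\Pi\bigl(f[X/M]\,\Pi^{-1}g\bigr),\qquad \Xi\,g=M\Delta\Pi\bigl(g[X/M]\bigr).$$

The *Theta trees conjecture* and the *symmetric Theta trees conjecture* [DILRV, §6] state that, for every composition $\alpha$,
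$$\Theta_{e_\alpha}e_1\big|_{t=1}=\sum_{T\in\mathrm{RTT}(\alpha)}q^{\operatorname{inv}T}x^T,\tag{A}$$
$$\Xi\,e_\alpha\big|_{t=1}=\sum_{T\in\mathrm{RTT}_0(\alpha)}q^{\operatorname{inv}T}x^T.\tag{B}$$
On trees with distinct labels, inv and wt are equidistributed. Hence the coefficient of $x_1\cdots x_{|\alpha|+1}$ on the right of (A) is $P_{(1,\alpha)}(q)$.

To our knowledge, the best previous results are these.

- Gunnells, Letellier and Rodriguez Villegas [GLR] identified $P_\beta$ with a Kac polynomial and found its generating function. Dong and Yan [DY] gave an elementary proof of its symmetry in $\beta$.
- [DILRV] proved (A) for $\alpha=(1,\dots,1)$. They also proved the equality of the squarefree coefficients in (A) for all $\alpha$.
- Caraceni and Iraci [CI] proved (B) at $q=0$, by a bijection from trees without inversions to doubly labelled Dyck paths of area zero.
- The left sides have expansions in other combinatorial models [IR, BHIR, DIIP]. Most recently, Haglund and Tewari [HT] gave an LLT expansion of the left side of (A), and noted that it does not recover the conjectured formula.

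These conjectures are different from the "Theta conjecture" on decorated Dyck paths, which was settled in [DIIP, BGLQZ].

### 1.4 New results

**Theorem 1.** Fix sets of tiers $L,S$ and a type $\beta$ with $\sum_{b\in S}\beta_b>0$. Let $f_b=h_{\beta_b}$ for $b\in L$, and $f_b=e_{\beta_b}$ otherwise. Put $f=\prod_{b\notin S}f_b$ and $g=\prod_{b\in S}f_b$. Then
$$\Theta_f\,\Xi\,g\,\big|_{t=1}=\sum_F q^{\operatorname{inv}F}x^F,$$
where $F$ runs over the $S$-forests of type $\beta$. In particular, **conjectures (A) and (B) hold for every $\alpha$.**

Indeed, take $L=\varnothing$. Then (B) is the case where $S$ contains every tier. Since $\Xi e_1=e_1$, (A) is the case $S=\{1\}$, $\beta_1=1$.

The theorem goes beyond both conjectures. For example, by the standard identities $\Xi e_k=e_k$ and $\Xi h_k=\nabla e_k$, it gives forest formulas at $t=1$ for $\Theta_{e_\lambda h_\nu}e_k$ and $\Theta_{e_\lambda h_\nu}\nabla e_k$, for all $\lambda,\nu$ and $k\geq 1$.

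Our second result removes the restriction to weight zero from the bijective theory of the original trees.

A *bead* is a triple $(a,b,m)$ consisting of a label, a tier and an integer *height* $m\ge0$. A step from $(a,b,m)$ to $(a',b',m')$ is *legal* if
$$m'-m+\chi(a<a')-\chi(b<b')\le0.\tag{2}$$
A *necklace* on $A$ is a directed cyclic arrangement of beads, one for each label in $A$, in which every step is legal. Its *type* counts the beads in each tier, and its *area* is the sum of the heights. It is *grounded* if the bead with the smallest label has height $0$.

**Theorem 2.** For every $A$ and $\beta$, the map $\Phi$ constructed in Section 5 is a bijection from tiered trees of type $\beta$ on $A$ to grounded necklaces of type $\beta$ on $A$. It satisfies $\operatorname{area}\Phi(T)=\operatorname{wt}(T)$.

This refines the total count in [DGGS] to each individual type.

**Corollary 3.** For $n=|\beta|\ge2$, the number of tiered trees of type $\beta$ is
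$$P_\beta(1)=\frac1n\sum_{\mathbf b}\operatorname{casc}(\mathbf b)^{\,n-1}.$$
Here $\mathbf b=b_1\cdots b_n$ runs over the words with $\beta_i$ letters equal to $i$, and $\operatorname{casc}(\mathbf b)=\#\{i\in\mathbb Z/n:b_i<b_{i+1}\}$.

To prove Theorem 1, we show that both sides are generated by the same quotient of two $q$-series. Sections 2 and 3 treat the forests, and Section 4 treats the operators. Sections 5 and 6 are independent of these.

## 2. Forests over an arbitrary graph

Let $(I,\prec)$ be any finite totally ordered set of colours with a symmetric compatibility relation $\sim$. We allow $i\sim i$. Put $\Gamma(j)=\{i:i\sim j\}$.

For $R\subseteq I$, define forests rooted in $R$ and their inversions as in §1.2, replacing "tier in $S$" by "colour in $R$". Let
$$F_R=\sum_F q^{\operatorname{inv}F}\prod_{v\in F}z_{\operatorname{colour}(v)},$$
where the empty forest is included. Let $\sigma_R$ be the substitution $z_i\mapsto qz_i$ for all $i\in R$. For $d\in\mathbb N^I$, set
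$$\varepsilon(d)=\sum_{i\prec j,\ i\sim j}d_id_j+\sum_{i\sim i}\binom{d_i}2,\qquad Z=\sum_{d\in\mathbb N^I}\frac{(-1)^{|d|}q^{\varepsilon(d)}z^d}{\prod_i(q)_{d_i}}.$$

Quotients of $q$-shifts of such series occur in work of Reineke [R] and Engel and Reineke [ER] on noncommutative Hilbert schemes, whose cells are indexed by forests. The next lemma adapts that idea to the statistic inv.

**Lemma 4.** $F_R=(\sigma_RZ)/Z$.

*Proof.* Write $R_j=\{i\in R:i\prec j\}$. A forest rooted in $R$ has at most one component with root of colour $j$, for each $j\in R$, and these components are chosen independently.

Deleting the root of such a component leaves an arbitrary forest rooted in $\Gamma(j)$. The inversions of the component are those of this smaller forest, together with one pair $(\text{root},v)$ for each vertex $v$ with colour in $R_j$. Therefore
$$F_R=\prod_{j\in R}\bigl(1+z_j\,\sigma_{R_j}F_{\Gamma(j)}\bigr).\tag{3}$$
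By induction on the total degree in $z$, these equations determine all the series $F_R$. It suffices to show that the series $G_R=(\sigma_RZ)/Z$ satisfy them.

Suppose $d_j>0$, and let $d'$ be obtained from $d$ by decreasing $d_j$ by one. Then $\varepsilon(d)-\varepsilon(d')=\sum_{i\in\Gamma(j)}d'_i$, whether or not $j\sim j$. Comparing coefficients of $z^d$ gives
$$\sigma_{\{j\}}Z-Z=z_j\,\sigma_{\Gamma(j)}Z.$$
Thus $1+z_jG_{\Gamma(j)}=(\sigma_{\{j\}}Z)/Z$. Since $\sigma_{R_j}$ fixes $z_j$, we obtain
$$1+z_j\,\sigma_{R_j}G_{\Gamma(j)}=\frac{\sigma_{R_j\cup\{j\}}Z}{\sigma_{R_j}Z}.$$
The product over $j\in R$ telescopes to $G_R$. ∎

## 3. The generating function of tiered forests

Put $H_n[X]=(q)_n\,h_n[X/(1-q)]$ and
$$\mathcal Z[X,Y]=\sum_{n\ge0}(-1)^n\frac{H_n[X]H_n[Y]}{(q)_n}=\sum_{n\ge0}(-1)^nH_n[X]\,h_n\!\left[\frac Y{1-q}\right].\tag{4}$$
Give each tier $b$ a variable $y_b$ and a formal alphabet $Y_b$, defined by
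$$p_k[Y_b]=\begin{cases}y_b^k,&b\notin L,\\(-1)^{k-1}y_b^k,&b\in L.\end{cases}$$
Set
$$U=\sum_{b\notin S}Y_b,\qquad V=\sum_{b\in S}Y_b.\tag{5}$$

**Proposition 5.** Summing over all $S$-forests,
$$\sum_F q^{\operatorname{inv}F}x^Fy^{\operatorname{type}F}=\frac{\mathcal Z[X,U+qV]}{\mathcal Z[X,U+V]}.$$

*Proof.* It suffices to work with finitely many labels. Apply Lemma 4 to the colours $(a,b)$, with $R=\{(a,b):b\in S\}$, and substitute $z_{(a,b)}=x_ay_b$. Then $\sigma_R$ multiplies $y_b$ by $q$ for each $b\in S$, which replaces $V$ by $qV$. So we need only show that $Z$ becomes $\mathcal Z[X,U+V]$.

The terms of $Z$ contributing to $x^\gamma y^\beta$ are indexed by the matrices $d=(d_{ab})$ with row sums $\gamma$ and column sums $\beta$. For such a matrix,
$$\varepsilon(d)=\varepsilon_0(d)+\sum_{b\in L}\binom{\beta_b}2,\qquad\text{where }\ \varepsilon_0(d)=\sum_{a<a',\ b<b'}d_{ab}d_{a'b'}.$$

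Let $n=|\gamma|=|\beta|$. By MacMahon's theorem, the words $u_1\cdots u_n$ of content $\gamma$, counted by the number of pairs $i<j$ with $u_i<u_j$, have generating function $(q)_n/\prod_a(q)_{\gamma_a}$.

Cut such a word into consecutive blocks of lengths $\beta_1,\dots,\beta_N$, and let $d_{ab}$ count the letters $a$ in block $b$. Pairs in different blocks contribute $\varepsilon_0(d)$. Applying MacMahon's theorem within each block gives
$$\frac{(q)_n}{\prod_a(q)_{\gamma_a}}=\sum_d q^{\varepsilon_0(d)}\prod_b\frac{(q)_{\beta_b}}{\prod_a(q)_{d_{ab}}}.$$
Hence the coefficient of $x^\gamma y^\beta$ in $Z$ is
$$(-1)^n\,\frac{(q)_n}{\prod_a(q)_{\gamma_a}}\;\prod_b\frac{q^{\chi(b\in L)\binom{\beta_b}2}}{(q)_{\beta_b}}.\tag{6}$$

Euler's identities $h_k[1/(1-q)]=1/(q)_k$ and $e_k[1/(1-q)]=q^{\binom k2}/(q)_k$ give
$$H_n[X]=\sum_{|\gamma|=n}\frac{(q)_n\,x^\gamma}{\prod_a(q)_{\gamma_a}},\qquad h_k\!\left[\frac{Y_b}{1-q}\right]=\frac{q^{\chi(b\in L)\binom k2}y_b^k}{(q)_k}.$$
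By (4) and the addition formula for $h_n$, the expression (6) is also the coefficient of $x^\gamma y^\beta$ in $\mathcal Z[X,U+V]$. ∎

## 4. The operators at $t=1$

We use two standard facts; see [H, Chapter 2] and [BGHT].

**(M1)** For every $n$, we have $e_n[XY/M]=\sum_{\mu\vdash n}\widetilde H_\mu[X]\widetilde H_\mu[Y]/w_\mu$.

**(M2)** The Schur coefficients of $\widetilde H_\mu$ are polynomials in $q,t$, and $\widetilde H_\mu|_{t=1}=\prod_iH_{\mu_i}$.

Let $\mathcal O\subset\mathbb Q(q,t)$ be the local ring of rational functions with no pole along $t=1$. The $H_n$ with $n\ge1$ freely generate the symmetric functions over $\mathbb Q(q)$. By (M2), in each degree the determinant of the transition matrix from the Schur basis to the Macdonald basis is a unit of $\mathcal O$.

It follows that $\Delta$ preserves symmetric functions with coefficients in $\mathcal O$, and so it specializes to an operator $\delta$ at $t=1$. Since $B_\mu|_{t=1}=\sum_i[\mu_i]_q$, the operator $\delta$ is the *derivation* determined by
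$$\delta H_n=[n]_qH_n.\tag{7}$$

Put $E[X]=\sum_{n\ge0}e_n[X]$. A subscript on an operator will indicate the alphabet on which it acts. By (M1),
$$K[X,Y]:=M\,\Pi_X\bigl(E[XY/M]-1\bigr)=\sum_{\mu\ne\varnothing}\frac{M\Pi_\mu}{w_\mu}\widetilde H_\mu[X]\widetilde H_\mu[Y].$$

**Lemma 6.** The series $K$ has coefficients in $\mathcal O$, and $K|_{t=1}=(q-1)\log\mathcal Z$.

*Proof.* We first evaluate $M\Pi_\mu/w_\mu$ at $t=1$, as in [IR, HT]. Let $\mu\vdash n$ have $\ell$ parts, of which $m_i$ equal $i$.

In $\Pi_\mu$, the first column contributes $\prod_{k=1}^{\ell-1}(1-t^k)$. The remaining factors specialize to $\prod_i(q)_{\mu_i-1}$.

The factors of $w_\mu$ fall into three groups:

- The factors $q^a-t^{l+1}$ with $a=0$ contribute $\prod_i\prod_{k=1}^{m_i}(1-t^k)$.
- The factors $q^a-t^{l+1}$ with $a>0$ specialize to $(-1)^{n-\ell}\prod_i(q)_{\mu_i-1}$.
- The factors $t^l-q^{a+1}$ specialize to $\prod_i(q)_{\mu_i}$.

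Thus $M\Pi_\mu$ and $w_\mu$ both vanish to order exactly $\ell$ at $t=1$, and
$$\frac{M\Pi_\mu}{w_\mu}\bigg|_{t=1}=(q-1)\,\frac{(-1)^{\ell-1}(\ell-1)!}{\prod_im_i!}\prod_{i=1}^{\ell}\frac{(-1)^{\mu_i}}{(q)_{\mu_i}}.$$
Now use (M2) and the expansion
$$\log\Bigl(1+\sum_{n\ge1}c_n\Bigr)=\sum_{\mu\neq\varnothing}\frac{(-1)^{\ell-1}(\ell-1)!}{\prod_i m_i!}\prod_{i=1}^{\ell}c_{\mu_i}$$
with $c_n=(-1)^nH_n[X]H_n[Y]/(q)_n$. ∎

**Proposition 7.** For independent alphabets $U$ and $V$,
$$\sum_{\lambda}\sum_{\nu\ne\varnothing}m_\lambda[U]\,m_\nu[V]\;\Theta_{e_\lambda}\Xi\,e_\nu\big|_{t=1}=\frac{\mathcal Z[X,U+qV]}{\mathcal Z[X,U+V]}-1.$$

*Proof.* Let $W$ denote the left side before setting $t=1$. The definitions give
$$\Theta_f\Xi g=M\Pi\bigl(f[X/M]\,\Delta(g[X/M])\bigr).$$
Using $E[XY]=\sum_\lambda e_\lambda[X]m_\lambda[Y]$ and $\Delta1=0$, we obtain
$$W=M\Pi_X\bigl(E[XU/M]\cdot\Delta_XE[XV/M]\bigr).$$

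By (M1), $\Delta_XE[XV/M]=\Delta_VE[XV/M]$. The operator $\Delta_V$ commutes with $\Pi_X$ and with multiplication by $E[XU/M]$. Also $E[XU/M]\,E[XV/M]=E[X(U+V)/M]$. Therefore
$$W=\Delta_V\,K[X,U+V].$$
By Lemma 6, this is regular at $t=1$. Since $\delta_V$ is a derivation,
$$W|_{t=1}=(q-1)\,\frac{\delta_V\mathcal Z[X,U+V]}{\mathcal Z[X,U+V]}.$$

Finally, (7) gives
$$\begin{aligned}(q-1)\,\delta_V\,h_n\!\left[\frac{U+V}{1-q}\right]&=\sum_{k=0}^n(q^k-1)\,h_k\!\left[\frac V{1-q}\right]h_{n-k}\!\left[\frac U{1-q}\right]\\&=h_n\!\left[\frac{U+qV}{1-q}\right]-h_n\!\left[\frac{U+V}{1-q}\right].\end{aligned}$$
By (4), it follows that $(q-1)\delta_V\mathcal Z[X,U+V]=\mathcal Z[X,U+qV]-\mathcal Z[X,U+V]$. ∎

**Proof of Theorem 1.** Specialize $U$ and $V$ in Proposition 7 as in (5). We have
$$\sum_\lambda e_\lambda[X]m_\lambda[U]=\prod_{b\notin S}E[XY_b],\qquad \sum_\nu e_\nu[X]m_\nu[V]=\prod_{b\in S}E[XY_b].$$
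Here $E[XY_b]$ equals $\sum_ke_k[X]y_b^k$ if $b\notin L$, and $\sum_kh_k[X]y_b^k$ if $b\in L$.

The expression $\Theta_f\Xi g$ is bilinear in $(f,g)$. So the coefficient of $y^\beta$ on the left of Proposition 7 is $\Theta_f\Xi g|_{t=1}$, with $f$ and $g$ as in the theorem. By Proposition 5, the coefficient on the right is the required sum over forests. ∎

## 5. A bijection for every weight

The plan is to show that grounded necklaces obey the recursion (1). Fix a nonempty label set $A=\{a_1<\dots<a_n\}$ and a type $\beta$. Let $\mathcal N$ be the set of necklaces of type $\beta$ on $A$. It has finitely many elements of each area.

### 5.1 Rotating the labels

Define $\rho$ as follows. For $i<n$, replace the label $a_i$ by $a_{i+1}$. Replace the label $a_n$ by $a_1$, and raise the height of that bead by one. Leave all tiers unchanged.

On every step, the quantity $m'-m+\chi(a<a')$ is unchanged. This is trivial for $n=1$, and for steps avoiding the raised bead. On the step into that bead, $m'$ increases by one and the indicator drops from $1$ to $0$. On the step out of it, $m$ increases by one and the indicator rises from $0$ to $1$.

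The rule can be reversed exactly when $a_1$ has positive height. So $\rho$ is a bijection from $\mathcal N$ onto the non-grounded necklaces in $\mathcal N$, and it raises area by one. Consequently:

> **(∗)** Every element of $\mathcal N$ is uniquely of the form $\rho^rC$, with $r\ge0$ and $C$ grounded.

### 5.2 Rotating the tiers

Fix a tier $j$ and put $k=\beta_{j+1}+\dots+\beta_N$. An *anchor* is a bead of height $0$ in a tier above $j$.

**Lemma 8.** There is an explicit bijection $\tau$ from $\mathcal N$ onto the necklaces in $\mathcal N$ without anchors. It raises area by $k$.

*Proof.* We first define involutions $s_i$, in the manner of Bender and Knuth [BK]. They change only the cyclic word of tiers, and they exchange the multiplicities of $i$ and $i+1$.

Freeze each cyclically consecutive pair reading $i,\,i+1$. These pairs are disjoint. Each maximal run of unfrozen letters from $\{i,i+1\}$ has the form $(i+1)^u\,i^{\,v}$. Replace it by $(i+1)^v\,i^{\,u}$. If a run fills the whole circle, then the word has no ascent and is constant; in that case exchange $i^n$ and $(i+1)^n$.

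A run that does not fill the circle is preceded by a frozen $i+1$ or by a letter outside $\{i,i+1\}$. It is followed by a frozen $i$ or by a letter outside $\{i,i+1\}$. Hence every indicator $\chi(b<b')$ is preserved, and so are the frozen pairs. Thus $s_i$ is an involution that preserves legality and area, and exchanges the two multiplicities.

To define $\tau$, first apply a fixed product of the $s_i$ that changes the type to
$$(\beta_{j+1},\dots,\beta_N,\beta_1,\dots,\beta_j).$$
Then change each bead by the rule
$$(a,b,m)\longmapsto\begin{cases}(a,\ b+j,\ m+1),&b\le N-j,\\(a,\ b+j-N,\ m),&b>N-j.\end{cases}$$
This restores the type $\beta$ and raises the area by $k$.

The rule preserves $m'-m-\chi(b<b')$ on every step. If both beads fall in the same case, this is clear. If only the first bead is raised, the indicator drops from $1$ to $0$. If only the second is raised, the indicator rises from $0$ to $1$. The rule can be reversed exactly when every bead in a tier above $j$ has positive height. ∎

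The next step is the simplest case of the Garsia–Milne involution principle [GM].

**Lemma 9.** Let $C\in\mathcal N$ be grounded, and let $0\le r<k$. Start with $D=\rho^rC$. While $D$ has no anchor, replace $D$ by $\rho^k\tau^{-1}D$. This process terminates, at a necklace $\Psi_j(C,r)$ of area $\operatorname{area}(C)+r$. The map $\Psi_j$ is a bijection from such pairs $(C,r)$ to the necklaces in $\mathcal N$ having an anchor.

*Proof.* The map $\rho^k\tau^{-1}$ is an area-preserving bijection from $\tau\mathcal N$ to $\rho^k\mathcal N$. Draw an arrow from each $D\in\tau\mathcal N$ to its image.

In the resulting directed graph on $\mathcal N$, all indegrees and outdegrees are at most one. Each component is finite, because area is constant on it. So the components are cycles and paths, where a path may be a single vertex.

The initial vertices of the paths form $\mathcal N\setminus\rho^k\mathcal N$. By (∗), these are the necklaces $\rho^rC$ with $C$ grounded and $0\le r<k$. The terminal vertices form $\mathcal N\setminus\tau\mathcal N$. By Lemma 8, these are the necklaces having an anchor. The process follows each path from its start to its end. ∎

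### 5.3 Gluing

Let $v=\min A$, and keep $j$ fixed. Consider a set of necklaces, each having an anchor, whose label sets partition $A\setminus\{v\}$. The *leader* of each necklace is its anchor with the smallest label.

Cut each necklace open so that it begins with its leader. Concatenate the resulting words in decreasing order of their leaders' labels. Put the bead $(v,j,0)$ in front, and close the cycle. We call this operation *gluing*. It is a variant of Foata's fundamental transformation.

**Lemma 10.** Gluing is a bijection from such sets of necklaces to the grounded necklaces on $A$ in which $v$ has tier $j$.

*Proof.* We use three consequences of (2).

(a) Every step into $(v,j,0)$ is legal.

(b) A step from $(v,j,0)$ to another bead is legal if and only if that bead is an anchor.

(c) A step into an anchor can be illegal only if it starts at an anchor with a smaller label. Indeed, if $m'=0$ and $b'>j$, then failure of (2) forces $m=0$, $a<a'$ and $b\ge b'>j$.

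After gluing, each leader has a smaller label than every earlier anchor. So (a), (b) and (c) show that all the new steps are legal.

Conversely, delete $(v,j,0)$ from a grounded necklace. By (b), the remaining word is empty or begins with an anchor. Cut it before each anchor whose label is smaller than those of all earlier anchors. Each block then begins with its own smallest-labelled anchor, so by (c) it closes up to a necklace. The two constructions are mutually inverse. ∎

**Proof of Theorem 2.** Given $T$, let $v$, $j$, $T_i$ and $r_i$ be as in (1). Define $\Phi(T)$ recursively by gluing the necklaces
$$\Psi_j\bigl(\Phi(T_1),r_1\bigr),\ \dots,\ \Psi_j\bigl(\Phi(T_s),r_s\bigr).$$
In particular, a single vertex maps to the single bead $(v,j,0)$.

A tiered tree on $A$ in which $v$ has tier $j$ is the same thing as a set of pairs $(T_i,r_i)$ with the following two properties:

- the $T_i$ are tiered trees whose label sets partition $A\setminus\{v\}$;
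- $0\le r_i<k_i$, where $k_i$ counts the vertices of $T_i$ in tiers above $j$.

By induction on $|A|$ and Lemma 9, these sets of pairs correspond bijectively to the sets of necklaces in Lemma 10. The correspondence preserves the label set and the type of each part. Hence $\Phi$ is a type-preserving bijection. Finally,
$$\operatorname{area}\Phi(T)=\sum_i\bigl(\operatorname{wt}(T_i)+r_i\bigr)=\operatorname{wt}(T).\qquad∎$$

**Example.** Put label $i$ in tier $i$ for $i=1,2,3$, and take the edges $13$ and $23$. This tree has weight $1$. The component on $\{2,3\}$ has $r=1$ and maps to $((2,2,0),(3,3,0))$. Applying $\rho$ gives $((3,2,0),(2,3,1))$, which already has an anchor for $j=1$. Thus $\Phi(T)=((1,1,0),(3,2,0),(2,3,1))$, which has area $1$.

## 6. Proof of Corollary 3

Take $A=\{1,\dots,n\}$, and temporarily allow arbitrary integer heights. Then $\rho$ is a bijection that raises area by one, and $\rho^n$ adds one to every height.

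Each $\rho$-orbit has a first element whose heights are all nonnegative. By §5.1, this is the unique grounded necklace in the orbit. So by Theorem 2 there are $P_\beta(1)$ orbits. Each splits into $n$ orbits of $\rho^n$. Hence $nP_\beta(1)$ counts necklaces with integer heights, up to a common shift of the heights.

Read such a necklace starting from label $1$. Up to the shift, it is determined by its label word $\mathbf a=1\pi$, its tier word $\mathbf b$, and the slacks $c_1,\dots,c_n\ge0$ in the $n$ inequalities (2). The only constraint is that the heights close up around the cycle:
$$c_1+\dots+c_n=\operatorname{casc}(\mathbf b)-\operatorname{casc}(\mathbf a).$$
Here $\pi$ is a permutation of $\{2,\dots,n\}$, and $\operatorname{casc}(\mathbf a)=1+\operatorname{asc}(\pi)$, where asc counts ordinary ascents.

For fixed $\mathbf b$, put $u=\operatorname{casc}(\mathbf b)$. By Worpitzky's identity, the number of choices of $\pi$ and the slacks is
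$$\sum_{\pi}\binom{u+n-2-\operatorname{asc}(\pi)}{n-1}=u^{n-1}.$$
Summing over $\mathbf b$ proves the corollary. ∎

For instance, the number of fully tiered trees on six vertices is
$$1+26\cdot2^5+66\cdot3^5+26\cdot4^5+5^5=46620,$$
in agreement with the table in [DGGS].

**Remaining questions.** Theorem 1, like the conjectures it proves, concerns $t=1$; we do not give a second statistic accounting for general $t$. Theorem 2 concerns distinct labels. For repeated labels, (B) and [BHIR, Proposition 5.2] show that inversions on trees are equidistributed with area on doubly labelled Dyck paths, but our proof of this is not bijective.
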